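\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\aff}{\mathrm{aff}}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf An elementary proof of the $C_2$-cofiniteness of\\[2pt]
parafermion vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is shown by counting the degree of a polynomial that the parafermion
vertex operator algebra $K(\g,k)$ is $C_2$-cofinite for every finite
dimensional simple Lie algebra $\g$ and every positive integer $k$. In
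particular, the theorem of Dong and Wang is obtained without its hypothesis
on $K(sl_2,k)$. The argument uses neither unitarity nor any result on the
generators or modules of parafermion vertex operator algebras. It also
gives an explicit bound for the weights in the $C_2$-quotient.
\end{abstract}

\section{Introduction}

The subject of this paper is the $C_2$-cofiniteness of the parafermion
vertex operator algebra $K(\g,k)$, where $\g$ is a finite dimensional simple
Lie algebra and $k$ is a positive integer. Dong and Wang
\cite[Theorem 3.1]{DW} deduced this property from the regularity of the
parafermion vertex operator algebras of $sl_2$. We give a short direct
proof, valid for all $\g$ and $k$, in which that hypothesis is not needed.

The algebra $K(\g,k)$ is the commutant of the Heisenberg subalgebra in the
simple affine vertex operator algebra $\cL(k,0)$. It grew out of the
$Z$-algebras of \cite{LW}, \cite{LP} and the parafermion field theory of
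\cite{ZF}; see also \cite{DL}. The $C_2$-cofiniteness condition was
introduced by Zhu \cite{Z}.

The known proofs follow two routes. The first is the reduction to $sl_2$
in \cite{DW}. One writes the Virasoro element of $K(\g,k)$ as a positive
combination of the Virasoro elements of subalgebras $K(sl_2,k_\alpha)$, and
then estimates eigenvalues by means of a positive definite hermitian form.
The shortest version of this argument known to us is given by Dong, Jiao
and Xu \cite[Section 3.4]{DJX}, who follow an argument of Huang. Besides
unitarity and the identification of the subalgebras, it rests on the
results of \cite{ABD} on regularity and on the $C_2$-cofiniteness of
modules. The case of $sl_2$ has to be treated separately. Arakawa, Lam and
Yamada \cite{ALY} did this with the help of explicit null fields and
computer algebra. They also removed rationality from the reduction, and so
established $C_2$-cofiniteness for all $\g$ and $k$.

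The second route regards the tensor product of $K(\g,k)$ and a lattice
vertex operator algebra as a finite abelian orbifold of $\cL(k,0)$, and
applies Miyamoto's theorem \cite{M}; see \cite{CKLR}. Riesen \cite{R} has
recently extended that theorem to all finite groups, and Dong, Ren and
H.~Wang \cite{DRW} have shortened his proof.

Our method is closest to that of \cite{R} and \cite{DRW}. Three of its
devices are due to Riesen: one clears the poles of a correlation function
taken modulo $C_2$, bounds its degree when a subset of the variables is
translated, and inserts auxiliary pairs of fields to obtain enough such
subsets. This controls the weight of a product of a given number of fields.
For a general orbifold it involves associativity and invariant theory, and
further work is needed to bound the number of fields. In \cite{DRW} that
step uses Li's filtration and a spanning set for the ambient $C_2$-cofinite
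algebra.

The simplification here comes from translating only $k_\alpha$ copies of a
single root field $x_\alpha(z)$. These copies commute, so translating them
is an application of Taylor's formula. Moreover, the correlation function
does not merely stay bounded under such a translation, but tends to zero.
A nonzero polynomial cannot tend to zero, and hence the same estimate
bounds the number of fields as well as the weight. No group action or
spanning theorem is required, nor even the $C_2$-cofiniteness of
$\cL(k,0)$. The source of the decay is the classical fact that the
$k_\alpha$-th power of a root field is a lattice vertex operator
(cf.\ \cite{LP}, \cite{DL}); we prove the form of it that we use. The study
of functionals on integrable modules through polynomials built from root
fields goes back at least to Stoyanovsky and Feigin \cite{SF}.

Section 2 sets up the notation and lists the three standard facts about
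$\cL(k,0)$ on which the proof depends. Section 3 contains the theorem and
its proof. For the basic calculus of vertex operators we refer to
\cite{FLM} and \cite{LL}.

\section{Parafermion vertex operator algebras $K(\g,k)$}

Let $\h$ be a Cartan subalgebra of $\g$, with root system $\Delta$,
positive roots $\Delta_+$ and root lattice $Q$. Normalize the invariant
form $\langle\,,\rangle$ so that long roots have squared length $2$, and use
it to identify $\h$ with $\h^*$. For $\alpha\in\Delta$ put
$h_\alpha=2\alpha/\langle\alpha,\alpha\rangle$, and choose root vectors
$x_\alpha$ with $[x_\alpha,x_{-\alpha}]=h_\alpha$. Given a positive integer
$k$, set
\[
k_\alpha=k\langle x_\alpha,x_{-\alpha}\rangle
=\frac{2k}{\langle\alpha,\alpha\rangle}\in\{k,2k,3k\}.
\]

Let $\cL=\cL(k,0)=\bigoplus_{n\ge0}\cL_n$ be the simple affine vertex
operator algebra of level $k$, with $\cL_0=\C\1$ and Virasoro element
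$\omega_{\aff}$. We write $Y(v,z)=\sum_i v_iz^{-i-1}$. The algebra $\cL$ is
generated by the fields $a(z)=\sum_i a(i)z^{-i-1}$, $a\in\g$, where
$a(i)\1=0$ for $i\ge0$ and
\begin{equation}\label{comm}
[a(i),b(j)]=[a,b](i+j)+ik\langle a,b\rangle\delta_{i+j,0}.
\end{equation}
In particular,
\begin{equation}\label{loc}
(z_1-z_2)^2[a(z_1),b(z_2)]=0,\qquad [x_\alpha(z_1),x_\alpha(z_2)]=0.
\end{equation}
We have $\cL=\bigoplus_{\lambda\in Q}\cL^\lambda$, where $h(0)$ acts on
$\cL^\lambda$ as $\lambda(h)$ for $h\in\h$.

The first of the following facts expresses the integrability of $\cL$
(\cite{K}, \cite[Section 6.6]{LL}). The second holds in any simple vertex
operator algebra \cite[Proposition 4.5.6]{LL}. The third is the complete
reducibility theorem for Heisenberg algebras \cite[Theorem 1.7.3]{FLM}.

\begin{prop}\label{facts}
(1) For $\alpha\in\Delta$ we have $x_\alpha(-1)^{k_\alpha}\1\ne0$ and
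$x_\alpha(-1)^{k_\alpha+1}\1=0$.

(2) If $0\ne w\in\cL$, the vectors $v_iw$ with $v\in\cL$ and $i\in\Z$ span
$\cL$.

(3) Each $\cL^\lambda$ is a direct sum of irreducible highest weight
$\widehat\h$-modules.
\end{prop}

Let $M(k)$ be the subalgebra generated by $h(-1)\1$, $h\in\h$. Its Virasoro
element is $\omega_\h=\frac1{2k}\sum_s h_s(-1)^2\1$, where $\{h_s\}$ is an
orthonormal basis of $\h$. The parafermion vertex operator algebra is the
commutant
\[
K=K(\g,k)=\{v\in\cL\mid h(i)v=0\ \text{for all}\ h\in\h,\ i\ge0\}
\]
of $M(k)$, with Virasoro element $\omega=\omega_{\aff}-\omega_\h$ and weight
spaces $K_n=K\cap\cL_n$. The Virasoro operators of $\omega_{\aff}$,
$\omega_\h$ and $\omega$ are denoted by $L_{\aff}(i)$, $L_\h(i)$ and $L(i)$.

By Proposition \ref{facts}(3), the subalgebra $\cL^0$ is generated by $K$
and $M(k)$. For the same reason $L_\h(0)$ is diagonalizable, its eigenvalues
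on $\cL^\lambda$ lie in $\langle\lambda,\lambda\rangle/2k+\Z_{\ge0}$, and
its kernel is $K$. Let
\[
\pi:\cL\longrightarrow K
\]
be the projection along the other eigenspaces of $L_\h(0)$. Like $L_\h(0)$,
it preserves weights and commutes with $a_i$ for $a\in K$.

Finally, let $N=\{b\in\cL\mid a_ib=0\ \text{for all}\ a\in K,\ i\ge0\}$ be
the commutant of $K$. It is a subalgebra containing $M(k)$, graded by weight
and by $Q$, and its vertex operators commute with those of $K$. As is well
known \cite{FZ},
\begin{equation}\label{ker}
N=\ker L(-1).
\end{equation}
Indeed, if $L(-1)b=0$ and $a\in K$, then $(i+1)a_ib=-L(-1)a_{i+1}b$, so
$a_ib=0$ for $i\ge0$ by descending induction. The other inclusion holds
because $L(-1)=\omega_0$. For homogeneous $b\in N$ we have
$[L_\h(0),b_i]=[L_{\aff}(0),b_i]=(\wt b-i-1)b_i$. Since $L_\h(0)$ has no
negative eigenvalues, it follows that
\begin{equation}\label{kill}
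\pi\, b_i=0\qquad\text{if } b\in N,\ \wt b>0\ \text{and}\ i<0.
\end{equation}
For example, $\pi\,h(i)=0$ for $h\in\h$ and $i<0$.

\section{$C_2$-cofiniteness of $K(\g,k)$}

For a vertex operator algebra $V$, let $C_2(V)$ be the span of the vectors
$u_{-2}v$ with $u,v\in V$. This is a graded subspace, and it contains
$u_{-j}v$ for all $j\ge2$ because $(L(-1)u)_{-j}=ju_{-j-1}$. One says that
$V$ is $C_2$-cofinite if $V/C_2(V)$ is finite dimensional. Our main result
is the following.

\begin{thm}\label{main}
Let $\g$ be a finite dimensional simple Lie algebra, let $k$ be a positive
integer, and put $d=\sum_{\alpha\in\Delta}k_\alpha$. Then
$K(\g,k)_n\subset C_2(K(\g,k))$ for all $n\ge4d^3$. In particular,
$K(\g,k)$ is $C_2$-cofinite.
\end{thm}

We have made no attempt to optimize the bound. The main theorem of
\cite{DW} is a special case.

\begin{cor}
Let $q$ be a positive integer such that $K(sl_2,k)$ is rational and
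$C_2$-cofinite whenever $k\le q$. Then $K(\g,k)$ is $C_2$-cofinite for
$k\le q$ in types $A,D,E$, for $k\le\lfloor q/2\rfloor$ in types $B,C,F_4$,
and for $k\le\lfloor q/3\rfloor$ in type $G_2$.
\end{cor}

Two lemmas prepare the proof of the theorem.

\begin{lem}\label{l1}
Let $\alpha\in\Delta$, $u\in\cL^{k_\alpha\alpha}$ and $w\in\cL$. Then
$\pi(u_{-j}w)\in C_2(K)$ for all $j\ge1$.
\end{lem}

\begin{proof}
Put $r=k_\alpha$ and $E=x_\alpha(-1)^r\1$. By \eqref{comm}, $h(i)E=0$ for
$h\in\h$ and $i>0$, so
$L_\h(-1)E=\frac1k\sum_sh_s(-1)h_s(0)E=h_\alpha(-1)E$. Proposition
\ref{facts}(1) and \eqref{comm} now give
\begin{align*}
0=\frac1{r+1}\,x_{-\alpha}(0)x_\alpha(-1)^{r+1}\1
&=r\,x_\alpha(-2)x_\alpha(-1)^{r-1}\1-h_\alpha(-1)E\\
&=L_{\aff}(-1)E-L_\h(-1)E.
\end{align*}
Thus $E\in N$ by \eqref{ker}.

As $K$ and $N$ commute, the vectors $a_{-1}b$ with $a\in K$ and $b\in N$
span a subalgebra, and $Y(a_{-1}b,z)=Y(a,z)Y(b,z)$. This subalgebra contains
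$\cL^0$ and $E$. Hence it contains $\cL^{r\alpha}$, which by Proposition
\ref{facts}(2) is spanned by the $v_iE$ with $v\in\cL^0$. So we may assume
that $u=a_{-1}b$, where $a\in K$ and $b\in N\cap\cL^{r\alpha}$ is
homogeneous. Then $\wt b>0$, and \eqref{kill} yields
\[
\pi(u_{-j}w)=\sum_{i\in\Z}\pi(a_{-j-1-i}\,b_iw)
=\sum_{i\ge0}a_{-j-1-i}\,\pi(b_iw)\in C_2(K).\qedhere
\]
\end{proof}

From now on let $n$ be an integer such that $K_n\not\subset C_2(K)$. Choose
a nonzero linear functional on $K$ which vanishes on $C_2(K)$ and on $K_j$
for $j\ne n$, and let $\phi:\cL\to\C$ be its composition with $\pi$. For a
sequence of roots $\beta=(\beta_1,\dots,\beta_m)$, define
\[
F_\beta=\phi\bigl(x_{\beta_1}(z_1)\cdots x_{\beta_m}(z_m)\1\bigr),\qquad
D_m=\prod_{1\le i<j\le m}(z_i-z_j)^2,\qquad P_\beta=D_mF_\beta .
\]
By \eqref{loc}, the order of the fields $x_{\beta_i}(z_i)$ in $P_\beta$ is
immaterial. Any one of them can be placed next to $\1$, so $P_\beta$ has no
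negative powers of any variable. Since $F_\beta$ is homogeneous of degree
$n-m$, it follows that $P_\beta$ is a homogeneous polynomial, and
\begin{equation}\label{deg}
\deg P_\beta=n+m(m-2)\qquad\text{if }P_\beta\ne0.
\end{equation}

For $S\subset\{1,\dots,m\}$ let $e_S\in\C^m$ be its indicator vector. For a
polynomial $P$ in $z=(z_1,\dots,z_m)$, let $\deg_SP$ be the degree of
$P(z+te_S)$ in $t$, with $\deg_S0=-\infty$. Note that
$\deg_SD_m=2|S|(m-|S|)\le m^2/2$. We call $S$ a \emph{block} of $\beta$ if
there is a root $\alpha$ such that $|S|=k_\alpha$ and $\beta_i=\alpha$ for
all $i\in S$.

\begin{lem}\label{l2}
If $S$ is a block of $\beta$, then $\deg_SP_\beta<\deg_SD_m$.
\end{lem}

\begin{proof}
After reordering the fields we may assume that $S=\{1,\dots,r\}$, where
$\beta_1=\dots=\beta_r=\alpha$ and $r=k_\alpha$. Regard $F_\beta$ as a
series in $z_{r+1},\dots,z_m$. Each of its coefficients has the form
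\[
G=\phi\bigl(x_\alpha(z_1)\cdots x_\alpha(z_r)w\bigr)
\]
with $w\in\cL$ homogeneous. These $r$ fields commute, so the powers of each
variable in $G$ are bounded below. Being homogeneous, $G$ is a Laurent
polynomial.

For $i\le r$, replace $z_i$ by $t+z_i$ and expand in nonnegative powers of
$z_i$. By Taylor's formula, the coefficient of $z_1^{p_1}\cdots z_r^{p_r}$
in $G(t+z_1,\dots,t+z_r)$ is
\[
\phi\Bigl(\prod_{i=1}^r\frac{\partial_t^{p_i}x_\alpha(t)}{p_i!}\;w\Bigr)
=\phi\bigl(Y(u,t)w\bigr),\qquad
u=x_\alpha(-p_1-1)\cdots x_\alpha(-p_r-1)\1,
\]
normal ordering being unnecessary for commuting fields. Since
$u\in\cL^{k_\alpha\alpha}$, Lemma \ref{l1} shows that only negative powers
of $t$ occur here. The same is therefore true of $F_\beta(z+te_S)$. The
substitution respects multiplication by polynomials, so
$P_\beta(z+te_S)=D_m(z+te_S)F_\beta(z+te_S)$, and the lemma follows.
\end{proof}

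\begin{proof}[Proof of Theorem \ref{main}]
We have to show that $n<4d^3$.

\emph{Step 1: a short sequence.} Let $m\ge0$ be minimal such that $\phi$ is
nonzero on some monomial $a^1(i_1)\cdots a^m(i_m)\1$ with $a^s\in\g$ and
$i_s\in\Z$. By \eqref{comm} and minimality, the value of $\phi$ on a
monomial of length $m$ does not depend on the order of its factors. This
value is zero if some $i_s\ge0$ (move that factor to the right). It is also
zero if some factor is $h(i)$ with $h\in\h$ and $i<0$ (move it to the left
and use \eqref{kill}). Hence there is a sequence $\beta$ of $m$ roots for
which $F_\beta$ is a nonzero \emph{polynomial}. Then
$\deg_SP_\beta\ge\deg_SD_m$ for every $S$, so $\beta$ has no block by Lemma
\ref{l2}. In other words, each root $\alpha$ occurs in $\beta$ at most
$k_\alpha-1$ times.

\emph{Step 2: adding pairs.} By \eqref{loc},
$(y_1-y_2)^2x_\alpha(y_1)x_{-\alpha}(y_2)\1$ is a power series in $y_1,y_2$.
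Its constant term is $x_\alpha(1)x_{-\alpha}(-1)\1=k_\alpha\1$. Consequently
\[
P_{(\beta,\alpha,-\alpha)}(z_1,\dots,z_m,0,0)
=k_\alpha(z_1\cdots z_m)^4P_\beta(z_1,\dots,z_m).
\]
This holds for any sequence of roots, so appending a pair
$(\alpha,-\alpha)$ keeps the polynomial nonzero. Starting with the sequence
of Step 1, append $k_\alpha+1$ such pairs for every $\alpha\in\Delta_+$. We
obtain a sequence $\gamma$ with $P_\gamma\ne0$ in which each root $\alpha$
occurs at least $k_\alpha+1$ times and at most $2k_\alpha$ times. Its length
$M$ satisfies $2\le M\le2d$.

\emph{Step 3: counting degrees.} Every index $i\le M$ belongs to a set $T$
of $k_\alpha+1$ indices which all carry the root $\alpha=\gamma_i$. The sets
$T\setminus\{j\}$ with $j\in T$ are blocks of $\gamma$, and
\[
e_{\{i\}}=\frac1{k_\alpha}\Bigl(\sum_{j\in T}e_{T\setminus\{j\}}\Bigr)
-e_{T\setminus\{i\}}.
\]
So $\C^M$ has a basis consisting of indicator vectors of blocks. By Lemma
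\ref{l2}, $P_\gamma$ has degree less than $M^2/2$ in each of the $M$
coordinates relative to this basis. Comparing with \eqref{deg}, we conclude
that
\[
n\le\deg P_\gamma<M^3/2\le4d^3.\qedhere
\]
\end{proof}

\end{document}
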